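\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Tria}{Tria}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mbox{\rm mod-$R$}}
\newcommand{\lten}{\otimes^{\mathbf L}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{uthm}{Theorem}
\newtheorem*{ulemma}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
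\newtheorem*{rem}{Remark}

\begin{document}

\begin{center}
{\bf Recollements from tilting modules: an elementary approach}

\bigskip
(Claude. Autonomous unpublished manuscript)
\end{center}

\bigskip

\begin{quote}
{\footnotesize {\bf Abstract.} We give an elementary proof of the theorem of
Angeleri H\"ugel, Koenig and Liu that attaches a recollement of $\Dcal(R)$ to a
tilting $R$-module of projective dimension one and describes its two ends.
Their theorem contains the finite type theorem of Bazzoni and Herbera, which is
its deepest ingredient. We prove this ingredient directly, by bringing an
infinite system of linear equations into triangular form. The other assertions
then follow from a chain of universal extensions and a truncation triangle.}
\end{quote}

\section*{Introduction}

A recollement, in the sense of Beilinson, Bernstein and Deligne \cite{BBD},
cuts a triangulated category into a subcategory and a quotient. For the derived
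category of a ring $R$, tilting theory is a source of such decompositions.
Angeleri H\"ugel, Koenig and Liu have shown in \cite[Theorem 4.8]{AKL} that a
tilting module $T$ of projective dimension one, finitely generated or not,
yields a recollement of $\Dcal(R)$. One end is generated by a single module
$T_1\in\Add T$, and also by a set $\Ucal$ of finitely presented modules with
$\Ucal^\perp=\Gen T$. The image of $R$ in the other end is a tilting object
exactly when the universal localization $R\to R_\Ucal$ is homological, and then
this end is $\Dcal(R_\Ucal)$.

\medskip

The proof in \cite{AKL} comes at the end of a long chain of results. Bazzoni,
Eklof and Trlifaj \cite{BET} proved by set-theoretic methods that $\Gen T$ is
the Ext-orthogonal of a set of countably presented modules. Bazzoni and Herbera
\cite{BH} passed from there to finitely presented modules by means of
Mittag-Leffler conditions and definable classes. Angeleri H\"ugel and Archetti
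\cite{AA} combined this with transfinite filtrations \cite{ET} and with the
classification of bireflective subcategories \cite{GP} in order to match $\Ucal$
with $T_1$. Finally, \cite{AKL} uses Bousfield localization at non-compact
objects \cite{AJS}, differential graded Morita theory \cite{Ke}, and several
results of Neeman and Ranicki \cite{NR}. Parts of the theorem have since been
treated again, by Chen and Xi \cite[Section 3]{CX} and by Marks and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite[Section 3]{MS}. As far as we know, the existence
of $\Ucal$ has always been taken from \cite{BET,BH} or their generalizations.

\medskip

Our purpose is to prove the whole theorem without this chain. The main
simplification is a direct construction of $\Ucal$: its members are the cokernels
of finite pieces of one presentation matrix, and the verification is Gaussian
elimination along a suitable well-ordering. No reduction to countably presented
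modules, no induction on cardinals, and no purity or Mittag-Leffler condition is
involved. Apart from basic homological algebra, we assume only the equivalence of
the two usual definitions of a tilting module, the existence of universal
localizations, and the standard facts on compact objects stated in
\ref{compact}.

\medskip

Section 1 fixes the terminology and proves three familiar lemmas. Section 2
contains the new argument, which constructs $\Ucal$ from $T$. In Section 3 we go
back from $\Ucal$ to a module $T_1$. Section 4 deals with universal localization
and ends with the main result, Theorem \ref{main}, which we obtain for every
choice of $\Ucal$ and $T_1$ allowed in \cite{AKL}. Sections 3 and 4 streamline
known ideas, and the sources are named where they are used. The paper \cite{AKL}
has a second principal result, which builds a tilting object from a recollement.
A short proof of it is given in an appendix.

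\section{Tilting modules, compact objects and localizations}

Modules are right modules over a ring $R$, and they are viewed as complexes in
degree zero in the unbounded derived category $\Dcal(R)$. A $\Hom$ without
subscript is taken in $\Dcal(R)$.

\subsection{Notation.}
The modules having a resolution by finitely generated projectives form the class
$\m$. We write $\Pcal$ for the class of finitely presented modules of projective
dimension at most one. So each $U\in\Pcal$ is the cokernel of a monomorphism
$\alpha_U$ between finitely generated projectives, and $\Ext^1_R(U,-)$ commutes
with direct limits. For a class $\mathcal C$ of modules of projective dimension
at most one, put
\[
\mathcal C^\perp=\{X\mid \Ext^1_R(\mathcal C,X)=0\},\qquad
\widehat{\mathcal C}=\{X\in\mathcal C^\perp\mid \Hom_R(\mathcal C,X)=0\}.
\]
The classes $\Add V$ and $\Gen V$ consist of the summands and of the quotients,
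respectively, of direct sums of copies of $V$.

\subsection{Tilting modules.}\label{tilting}
A module $T$ of projective dimension at most one is \emph{tilting} if
$\Gen T=T^\perp$. Equivalently \cite{CT}, $\Ext^1_R(T,T^{(I)})=0$ for all sets
$I$ and there is an exact sequence
\[
0\to R\to T_0\to T_1\to 0\qquad\text{with } T_0,T_1\in\Add T.
\]
We call this a \emph{$T$-sequence}, and we abbreviate $\Tcal=\Gen T$. The next
lemma is standard, compare \cite{CT,AC}.

\begin{ulemma}
{\rm (1)} In every $T$-sequence, $T_1^\perp=\Tcal$.

{\rm (2)} Let $V\in\Add T$ with $V^\perp=\Tcal$. If $C\in\Gen V$ and
$\Ext^1_R(C,\Tcal)=0$, then $C\in\Add V$.

{\rm (3)} If $T\in\m$, then there is a $T$-sequence with $T_1\in\Pcal$.
\end{ulemma}

\begin{proof}
(1) We have $\Tcal=T^\perp\subseteq T_1^\perp$. If $X\in T_1^\perp$, then all
maps $R\to X$ extend to $T_0$, so $X\in\Gen T_0\subseteq\Tcal$.

(2) Let $I=\Hom_R(V,C)$. The evaluation map $V^{(I)}\to C$ is surjective, and it
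stays surjective under $\Hom_R(V,-)$. As $\Ext^1_R(V,V^{(I)})=0$, its kernel lies
in $V^\perp=\Tcal$. Hence the map splits.

(3) By adding a complement of $T_0$ to both $T_0$ and $T_1$, we may assume
$T_0=T^{(I)}$. The image of $R$ lies in a finite subsum $T^n$. Then $T^n/R$ is a
finitely presented summand of $T_1$, and $0\to R\to T^n\to T^n/R\to0$ is as
required.
\end{proof}

\subsection{Compact objects and recollements.}\label{compact}
Let $V$ be an object of a triangulated category with coproducts. It is
\emph{compact} if $\Hom(V,-)$ preserves coproducts, \emph{exceptional} if
$\Hom(V,V[n])=0$ for $n\ne0$, and a \emph{generator} if $\Hom(V,M[n])=0$ for all
$n$ forces $M=0$. A \emph{tilting object} has all three properties. We write
$\Tria\mathcal C$ for the closure of a class $\mathcal C$ under shifts, cones and
coproducts; it is also closed under summands. Recall that $\Dcal(R)=\Tria R$, and
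that a module of finite projective dimension is compact in $\Dcal(R)$ precisely
when it lies in $\m$.

\begin{uthm}[{\cite[III.2.3 and IV.1.1]{BR}, see also \cite[Section 2]{CX}}]
Let $\Ucal$ be a set of compact objects of $\Dcal(R)$, and put
\[
\Xcal=\Tria\Ucal,\qquad
\Ycal=\{Y\mid \Hom(U,Y[n])=0\text{ for all }U\in\Ucal,\ n\in\Z\}.
\]
Then the inclusions of $\Ycal$ and $\Xcal$ are the functors $i_*$ and $j_!$ of a
recollement
\[
\xymatrix@C=4pc{
\Ycal\ar[r]|{\ \mathrm{inc}\ } &
\Dcal(R)\ar[r]|{\ a\ }\ar@/_1.2pc/[l]_{q}\ar@/^1.2pc/[l] &
\Xcal.\ar@/_1.2pc/[l]\ar@/^1.2pc/[l]^{\mathrm{inc}}}
\]
\end{uthm}

We call it the \emph{recollement of $\Ucal$}. Here $q$ is left adjoint to the
inclusion of $\Ycal$, and $a$ is right adjoint to the inclusion of $\Xcal$. Both
have right adjoints and so preserve coproducts, and each complex $M$ lies in a
triangle $a(M)\to M\to q(M)\to a(M)[1]$.

Two recollements are \emph{equivalent} if their three embeddings $i_*,j_!,j_*$
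have the same essential images. It suffices to compare the images of $i_*$, since
the other two images are its left and right orthogonal.

\subsection{D\'evissage.}\label{devissage}
We need only the following easy case of derived Morita theory \cite{Ke}.

\begin{ulemma}
Let $V$ be an exceptional module which is compact in $\Tria V$, and let
$E=\End_R V$. Then $G=-\lten_E V$ is an equivalence $\Dcal(E)\to\Tria V$ that
takes $E$ to $V$.
\end{ulemma}

\begin{proof}
Since $G$ preserves coproducts, it maps $\Dcal(E)=\Tria E$ into $\Tria V$.
Consider the condition that $\Hom_{\Dcal(E)}(M,N[n])\to\Hom(GM,GN[n])$ be
bijective for all $n$. It holds for $M=N=E$. For $M=E$, it is stable under
shifts, cones and coproducts in $N$, by compactness; so it holds for all $N$. For
fixed $N$, it is stable under the same operations in $M$. Thus $G$ is fully
faithful. Its essential image is then closed under shifts, cones and coproducts,
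and contains $V$.
\end{proof}

\subsection{Universal localization.}\label{universal}
Let $\Ucal\subseteq\Pcal$ be a set. Among the ring homomorphisms $R\to\Gamma$ for
which all $\alpha_U\otimes_R\Gamma$ with $U\in\Ucal$ are invertible there is an
initial one, the \emph{universal localization} $\lambda_\Ucal\colon R\to S=R_\Ucal$
\cite[Theorem 4.1]{S}. By its universal property it is a ring epimorphism. Hence
$\Hom_R(S,M)=\Hom_S(S,M)\cong M$ and $M\otimes_RS\cong M$ for each $S$-module
$M$. It is called \emph{homological} if $\Tor^R_i(S,S)=0$ for all $i>0$. The
recollement \emph{induced} by a homological $\lambda_\Ucal$ is the one in which
$i_*$ is the restriction functor $\Dcal(S)\to\Dcal(R)$. The following description
of $S$-modules is well known \cite{S,AA}.

\begin{ulemma}
An $R$-module is the restriction of an $S$-module if and only if it lies in
$\widehat\Ucal$.
\end{ulemma}

\begin{proof}
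Note that $M\in\widehat\Ucal$ means that all $\Hom_R(\alpha_U,M)$ are bijective.
This holds for an $S$-module $M$, as
$\Hom_R(\alpha_U,M)\cong\Hom_S(\alpha_U\otimes_RS,M)$. Conversely, let
$M\in\widehat\Ucal$, and let $\Gamma$ be the ring of additive endomorphisms of
$M$, acting on the right. Then
\[
\Hom_\Gamma(\alpha_U\otimes_R\Gamma,\Gamma)\cong\Hom_R(\alpha_U,\Gamma)\cong
\Hom_\Z(M,\Hom_R(\alpha_U,M))
\]
is bijective. A map of finitely generated projectives with invertible dual is
invertible. So the action $R\to\Gamma$ factors through $S$.
\end{proof}

\section{Constructing finitely presented modules from tilting modules}

In this section we prove the finite type theorem of \cite{BH}. We keep from
\cite{BH} the idea of extending a diagonal map into a direct sum. Here it is
applied once, to a presentation of arbitrary size, and the finite supports of the
extension tell us in which order to solve the equations. Vanishing of Ext against
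a direct sum is also used to study infinite linear systems in the recent preprint
\cite{P}, in terms of strict Mittag-Leffler conditions. We know that preprint only
in excerpts and claim no priority over it.

The ordering comes from a piece of combinatorial folklore, related to the
colouring number of Erd\H{o}s and Hajnal \cite{EH}. Its proof is a countable
closure argument of the kind used by Kaplansky \cite{Ka}.

\begin{lemma}\label{order}
Let $\to$ be a relation on a set $A$ such that for each $c$ there are only
finitely many $a$ with $c\to a$. Then $A$ has a well-ordering $<$ such that for
each $a$ there are only finitely many $c<a$ with $c\to a$.
\end{lemma}

\begin{proof}
Start with any well-ordering $\prec$. Let $m(a)$ be the $\prec$-least element from
which $a$ can be reached by a path of length $\ge0$. The fibres of $m$ are
countable, and $c\to a$ implies $m(a)\preceq m(c)$. Give each fibre an ordering of
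type at most $\omega$. Define $<$ by comparing first the values of $m$ and then the
positions within a fibre. If $c<a$ and $c\to a$, then $m(c)=m(a)$, so $c$ is one
of the finitely many predecessors of $a$ in its fibre.
\end{proof}

\begin{thm}[Bazzoni--Herbera]\label{finite}
For each tilting module $T$ there is a set $\Ucal\subseteq\Pcal$ with
$\Ucal^\perp=\Gen T$.
\end{thm}

\begin{proof}
Take a $T$-sequence, and let $t\in T_0$ be the image of $1\in R$. Write $T_0=F/K$
with $F$ free. Then $K$ is projective, and after adding a large free module to
both $F$ and $K$ we may assume that $K$ is free. Let $u\in F$ represent $t$. Since
$t$ has zero annihilator, $P=uR\oplus K$ is a free submodule of $F$, and
$F/P\cong T_1$. Choose bases $(e_b)_{b\in B}$ of $F$ and $(p_a)_{a\in A}$ of $P$,
and write
\[
p_a=\sum_{b\in B}e_b\,r_{ba}.
\]
For a finite set $J\subseteq A$, let $P_J$ be spanned by the $p_a$ with $a\in J$,
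and let $F_J$ be spanned by the finitely many $e_b$ occurring in them. Put
\[
\Ucal=\{F_J/P_J\mid J\subseteq A\text{ finite}\}\subseteq\Pcal .
\]
As $F_J$ is a summand of $F$, a module $X$ lies in $\Ucal^\perp$ if and only if
all maps $P_J\to X$ extend to $F$. It lies in $\Gen T=T_1^\perp$ if and only if all
maps $P\to X$ extend to $F$. Since $P_J$ is a summand of $P$, we get
$\Gen T\subseteq\Ucal^\perp$. For the converse, fix $X\in\Ucal^\perp$.

\smallskip
\emph{Step 1. Let $s_{ik},s_k\in R$. If the finite system
$\sum_iy_is_{ik}=ts_k$ is solvable in $T_0$, then for each $x\in X$ the system
$\sum_iy_is_{ik}=xs_k$ is solvable in $X$.}

Lift a solution to elements $v_i\in F$. The finitely many elements
$w_k=\sum_iv_is_{ik}$ satisfy $w_k\in us_k+K$, so they lie in some $P_J$. The map
$P\to X$ that kills $K$ and sends $u$ to $x$ takes $w_k$ to $xs_k$. Its
restriction to $P_J$ extends to some $h\colon F\to X$, and $y_i=h(v_i)$ is a
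solution.

\smallskip
\emph{Step 2. Ordering the equations.}
Since $T_0^{(A)}\in\Gen T$, the map $P\to T_0^{(A)}$ that sends $p_a$ to the
element $t$ of the $a$-th copy extends to $F$. The components
$z_a\colon F\to T_0$ of an extension satisfy $z_a(p_c)=t\delta_{ac}$. Put
\[
B_a=\{b\in B\mid z_a(e_b)\neq0\}.
\]
Because the target is a direct sum, \emph{each $b$ lies in only finitely many
$B_a$}. Write $c\to a$ if $r_{bc}\ne0$ for some $b\in B_a$. As $p_c$ involves only
finitely many $e_b$, Lemma \ref{order} applies, and we well-order $A$ accordingly.
We claim that for all $a\in A$ and $x\in X$ there is a map $g\colon F\to X$ with
\begin{equation}\label{pivot}
g(e_b)=0\ \text{ for } b\notin B_a,\qquad g(p_c)=0\ \text{ for } c<a,\qquad
g(p_a)=x.
\end{equation}
Indeed, we have to solve
\[
\sum_{b\in B_a}y_b\,r_{bc}=x\delta_{ac}\qquad(c\le a)
\]
for $y_b=g(e_b)$. An equation with $c<a$ reads $0=0$ unless $c\to a$. So only
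finitely many equations remain. They involve finitely many unknowns, and we set
the other unknowns to zero. With $t$ in place of $x$, the system has the solution
$y_b=z_a(e_b)$ in $T_0$. Now Step 1 proves the claim.

\smallskip
\emph{Step 3. Elimination.}
Let $f\colon P\to X$ be given. By recursion on $a\in A$, choose
$g_a\colon F\to X$ satisfying \eqref{pivot} for
\[
x=f(p_a)-\sum_{c<a}g_c(p_a).
\]
By the first condition in \eqref{pivot}, each $e_b$, and hence each element of
$F$, is killed by all but finitely many $g_c$. So the sum above is finite, and
$\tilde f=\sum_{c\in A}g_c$ is a well-defined map $F\to X$. By the other two
conditions,
\[
\tilde f(p_a)=\sum_{c\le a}g_c(p_a)=f(p_a)\qquad\text{for all }a\in A.
\]
Thus $f$ extends to $F$, and $X\in\Gen T$.
\end{proof}

\section{Constructing an exceptional generator from finitely presented modules}

Next we replace $\Ucal$ by one module. We iterate the universal extension of
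Bongartz \cite{Bo}, which is the countable case of the construction in \cite{ET}.
The analogous statements for perpendicular categories of modules are
\cite[Theorem 2.2]{AA} and \cite[Theorem 3.4(1)]{MS}. We compare the triangulated
subcategories directly, by two short exact sequences, so no localization at the
non-compact object $T_1$ is required.

\begin{prop}\label{generator}
Let $T$ be a tilting module, and let $\Ucal\subseteq\Pcal$ be any set with
$\Ucal^\perp=\Gen T$. Then there is a $T$-sequence with $\Tria T_1=\Tria\Ucal$.
\end{prop}

\begin{proof}
Starting from $M_0=R$, form extensions
\[
0\to M_n\to M_{n+1}\to W_n\to0,\qquad
W_n=\bigoplus_{U\in\Ucal}U^{(\Ext^1_R(U,M_n))},
\]
whose restriction to the copy of $U$ with index $\xi$ has class $\xi$. Then the
maps $\Ext^1_R(U,M_n)\to\Ext^1_R(U,M_{n+1})$ vanish, so $T_0=\bigcup_nM_n$ lies in
$\Ucal^\perp=\Tcal$. Put $T_1=T_0/M_0$ and $C=T_0/M_1$.

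Every extension of $T_0/M_k$ by a module $X\in\Tcal$ splits. Indeed, a splitting
over $M_n/M_k$ can be continued to $M_{n+1}/M_k$, because the obstruction lies in
$\Ext^1_R(W_n,X)=0$. Thus $\Ext^1_R(-,\Tcal)$ vanishes on $C$ and $T_1$, and
therefore on $T_0$. Lemma \ref{tilting}(2) with $V=T$ gives $T_0,T_1\in\Add T$. So
we have a $T$-sequence, and $T_1^\perp=\Tcal$. The same lemma with $V=T_1$ now
gives $C\in\Add T_1$.

Finally, consider the exact sequences
\[
0\to W_0\to T_1\to C\to0,\qquad
0\to\bigoplus_nM_n/M_0\to\bigoplus_nM_n/M_0\to T_1\to0,
\]
where the second one presents $T_1$ as a direct limit. Each $U\in\Ucal$ is a
summand of $W_0$, namely the copy with index $0$. So the first sequence shows
$\Ucal\subseteq\Tria T_1$. Each $M_n/M_0$ is a finite extension of the modules
$W_k$. So the second one shows $T_1\in\Tria\Ucal$.
\end{proof}

\section{Describing the recollement}

We begin with the end $\Ycal$, for which no tilting module is needed. The
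identification of $H^0(q(R))$ with $R_\Ucal$, and the idea of detecting the other
cohomology of $q(R)$ by Tor, are due to Neeman and Ranicki \cite{NR} and Dwyer
\cite{D}. The first paragraph of the proof repeats the argument of
\cite[Lemma 4.2]{AKL}.

\begin{prop}\label{left}
In the recollement of a set $\Ucal\subseteq\Pcal$, the object $L=q(R)$ is a
compact generator of $\Ycal$. It is exceptional if and only if
$\lambda_\Ucal\colon R\to S=R_\Ucal$ is homological. In that case $L\cong S$, and
restriction of scalars is an equivalence $\Dcal(S)\to\Ycal$.
\end{prop}

\begin{proof}
For a projective module $Q$ we have $\Hom(Q,Y[n])\cong\Hom_R(Q,H^nY)$. As $U$ is
the cone of $\alpha_U$, a complex $Y$ lies in $\Ycal$ if and only if all
$\Hom_R(\alpha_U,H^nY)$ are bijective. This says that all $H^nY$ lie in
$\widehat\Ucal$, or by Lemma \ref{universal} that they are $S$-modules. In
particular, $\Ycal$ is closed under the canonical truncations.

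By adjunction,
\begin{equation}\label{rep}
\Hom(L,Y[n])\cong H^nY\qquad\text{for }Y\in\Ycal.
\end{equation}
So $L$ is a compact generator of $\Ycal$, and it is exceptional if and only if
$H^nL=0$ for all $n\ne0$. Applying $q$ to $\Dcal(R)=\Tria R$ shows
$\Ycal=\Tria L$.

By \eqref{rep}, the truncation map $L\to\tau_{>0}L$ is zero, so $H^nL=0$ for
$n>0$. Hence, naturally in $M\in\widehat\Ucal$,
\[
\Hom_R(H^0L,M)\cong\Hom(L,M)\cong M\cong\Hom_R(S,M),
\]
and Yoneda's lemma in $\widehat\Ucal$ gives $H^0L\cong S$. We obtain a triangle
\[
N\to L\to S\to N[1]\qquad\text{with }N=\tau_{<0}L\in\Ycal,
\]
and $L$ is exceptional if and only if $N=0$.

The functor $-\lten_RS$ kills $\Ucal$, hence also $a(R)\in\Tria\Ucal$. Therefore
$L\lten_RS\cong R\lten_RS=S$. As $N\lten_RS$ has cohomology in negative degrees
only, tensoring the triangle with $S$ yields
\[
\Tor^R_i(S,S)\cong H^{1-i}(N\lten_RS)\qquad(i\ge1).
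\]
If $N=0$, these groups vanish. Otherwise let $d<0$ be maximal with $H^dN\ne0$.
Since $H^dN$ is an $S$-module,
\[
\Tor^R_{1-d}(S,S)\cong H^dN\otimes_RS\cong H^dN\ne0 .
\]
So $N=0$ if and only if $\lambda_\Ucal$ is homological. In that case $S\cong L$ is
exceptional and compact in $\Ycal=\Tria S$, and $\End_RS=S$. By Lemma
\ref{devissage}, the restriction functor $-\lten_SS$ is an equivalence
$\Dcal(S)\to\Ycal$.
\end{proof}

Let $T$ be a tilting module. We call $(\Ucal,T_1)$ an \emph{admissible pair} if
$\Ucal\subseteq\Pcal$ is a set with $\Ucal^\perp=\Gen T$, the module $T_1$ is the
last term of a $T$-sequence, and $\Tria\Ucal=\Tria T_1$. We can now prove
\cite[Theorem 4.8]{AKL}.

\begin{thm}[Angeleri H\"ugel--Koenig--Liu]\label{main}
Let $T$ be a tilting module of projective dimension one over a ring $R$. Then there
are a set $\Ucal$ of finitely presented modules of projective dimension one, a
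module $T_1\in\Add T$, and a recollement of $\Dcal(R)$ with ends $\Ycal$ and
$\Xcal$ as in {\rm\ref{compact}}, such that the following hold.
\begin{enumerate}
\item $\Gen T=\Ucal^\perp$ and $\Xcal=\Tria\Ucal$.

\item $\Gen T=T_1^\perp$ and $\Xcal=\Tria T_1$, and $T_1$ is an exceptional
generator of $\Xcal$.

\item The object $T_2=q(R)$ is a compact generator of $\Ycal$. It is a tilting
object of $\Ycal$ if and only if $\lambda_\Ucal\colon R\to R_\Ucal$ is a
homological epimorphism. If so, then $\Dcal(R_\Ucal)\simeq\Ycal$, and the
recollement is equivalent to the one induced by $\lambda_\Ucal$. If moreover
$R_\Ucal$ has projective dimension at most one over $R$, then
$\Hom(T_2,T_1[n])=0$ for $n\neq0,1$.

\item $T\in\m$ if and only if, for some ring $E$, there is an equivalence
$\mu\colon\Xcal\to\Dcal(E)$ with $\mu(T_1)=E_E$. If so, one can take
$\Ucal=\{T_1\}$.
\end{enumerate}
Furthermore, for every admissible pair $(\Ucal,T_1)$ the recollement of $\Ucal$
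satisfies {\rm(1)--(3)}, as well as
\begin{enumerate}
\item[$(4')$] $T_1\in\m$ if and only if there are $E$ and $\mu$ as in {\rm(4)}.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(\Ucal,T_1)$ be any admissible pair, and take the recollement of $\Ucal$. Then
(1) holds by definition, and (2) follows from $T_1\in\Gen T=T_1^\perp$, see Lemma
\ref{tilting}(1). Part (3) follows from Proposition \ref{left}. Indeed, when
$\lambda_\Ucal$ is homological, $i_*$ has image $\Ycal$ in both recollements, and
$\Hom(T_2,T_1[n])\cong\Ext^n_R(R_\Ucal,T_1)$.

For $(4')$, if $T_1\in\m$, then $T_1$ is compact, and Lemma \ref{devissage} provides
$\mu$ with $E=\End_RT_1$. Conversely, if $\mu$ exists, then $T_1$ is compact in
$\Xcal$. So $\Hom(T_1,-)\cong\Hom_\Xcal(T_1,a(-))$ preserves coproducts in
$\Dcal(R)$, and $T_1\in\m$.

It remains to find an admissible pair such that $\Ucal$ has no projective members,
and such that $T_1\in\m$ if and only if $T\in\m$. Note that $T_1$ is never
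projective, because $T_1^\perp=T^\perp$ and $T$ is not projective. If $T\in\m$,
take $T_1$ from Lemma \ref{tilting}(3) and $\Ucal=\{T_1\}$. If $T\notin\m$, take
$\Ucal$ from Theorem \ref{finite}, discard its projective members, and apply
Proposition \ref{generator}. Then add $T_1^{(\N)}$ to both $T_0$ and $T_1$. This
leaves $\Tria T_1$ unchanged and ensures $T_1\notin\m$.
\end{proof}

\begin{rem}
(1) Some care in choosing $T_1$ is necessary for (4). If $T'\in\m$ is tilting and
$T=T'^{(\N)}$, then $T\notin\m$, although $T$ has admissible pairs with
$T_1\in\m$. For an arbitrary admissible pair, what follows from the existence of
$\mu$ is that $T$ has the same tilting class as the tilting module
$T_0\oplus T_1\in\m$.

\smallskip
(2) The construction in \cite{AKL} starts from any $T$-sequence and any set
$\Ucal\subseteq\Pcal$ with $\Ucal^\perp=\Gen T$ and $\widehat\Ucal=\widehat{T_1}$.
All these pairs are admissible, so Theorem \ref{main} covers every recollement
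obtained there. To see this, let $T_1'$ be the module that Proposition
\ref{generator} attaches to $\Ucal$. From $\Tria T_1'=\Tria\Ucal$ we get
$\widehat{T_1'}=\widehat\Ucal=\widehat{T_1}$. Let $Z\subseteq T_1'$ be the sum of
the images of all maps $T_1\to T_1'$. Both $Z$ and $T_1'/Z$ lie in
$\Tcal=T_1^\perp$. So every map $T_1\to T_1'/Z$ lifts to $T_1'$ and is therefore
zero. Hence $T_1'/Z\in\widehat{T_1}=\widehat{T_1'}$, which forces $Z=T_1'$. Lemma
\ref{tilting}(2) gives $T_1'\in\Add T_1$. By symmetry $T_1\in\Add T_1'$, and so
$\Tria T_1=\Tria T_1'=\Tria\Ucal$.
\end{rem}

\begin{ex}
The recollement depends on $\Ucal$ and not only on $T$, which is why we have
treated all admissible pairs. Let $R=\Z$ and $T=\Z[1/p]\oplus\Z[1/p]/\Z$ for a
prime $p$, so that $\Gen T$ consists of the $p$-divisible groups. Both
$\Ucal=\{\Z/p\}$ and $\Ucal'=\{\Z/p\oplus\Z\}$ have this class as their
Ext-orthogonal, so both occur in admissible pairs by Proposition \ref{generator}.
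The first set gives $\Ycal\simeq\Dcal(\Z[1/p])$, and the second gives $\Ycal=0$.
\end{ex}

\section{Appendix: Gluing exceptional generators}

Here we prove \cite[Theorems 2.4 and 2.5]{AKL}. The construction is the one given
there, modelled on \cite{Bo}. Only the verification is shorter, since it needs no
separate criterion for a cone to be exceptional.

Let $\Dcal$ be a triangulated category with coproducts; $\Hom$ now refers to
$\Dcal$. Let $\Xcal$ be a full triangulated subcategory whose inclusion has a right
adjoint $a$, and let $\Ycal$ be its right orthogonal, that is, the kernel of $a$.
Fix exceptional generators $T_1$ of $\Xcal$ and $T_2$ of $\Ycal$ with
$\Hom(T_2,T_1[n])=0$ for $n\ne0,1$.

\begin{thm}
{\rm (1)} Suppose that $\Xcal$ and $\Ycal$ are the images of $j_!$ and $i_*$ in a
recollement, and that $T_2$ is compact in $\Ycal$. Put $I=\Hom(T_2,T_1[1])$, and
complete the canonical map $\alpha$ to a triangle
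\[
T_1\to C\to T_2^{(I)}\xrightarrow{\alpha}T_1[1].
\]
Then $C\oplus T_2$ is an exceptional generator of $\Dcal$.

{\rm (2)} Suppose that $\Dcal$ is linear over a field, that $T_1$ and $T_2$ are
compact in $\Dcal$, and that $\Hom(T_2,T_1[1])$ has a finite basis with $m$
elements. Complete the two maps given by this basis to triangles
\[
T_1\to C_1\to T_2^m\xrightarrow{\alpha}T_1[1],\qquad
T_1^m\to C_2\to T_2\xrightarrow{\beta}T_1^m[1].
\]
Then $C_1\oplus T_2$ and $T_1\oplus C_2$ are tilting objects of $\Dcal$.
\end{thm}

\begin{proof}
Write $M\perp N$ if $\Hom(M,N[n])=0$ for all $n\neq0$. This relation is stable
under extensions in either variable and under coproducts in the first. Note that
$T_1\perp Y$ for all $Y\in\Ycal$.

(1) The coproduct $T_2^{(I)}$ lies in $\Ycal$, since $i_*$ has a right adjoint, and
$T_2\perp T_2^{(I)}$ by compactness. The triangle gives $T_1\perp C$. It also gives
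$T_2\perp C$, because $\Hom(T_2,C[n])$ vanishes for $n\ne0,1$, and for $n=1$ it is
the cokernel of the surjective map $\Hom(T_2,\alpha)$. Thus
$T_i\perp C\oplus T_2$ for $i=1,2$. Hence $C\perp C\oplus T_2$, and $C\oplus T_2$
is exceptional.

If $\Hom(C\oplus T_2,M[n])=0$ for all $n$, then the triangle shows
$\Hom(T_1,M[n])=0$ for all $n$. So $a(M)=0$, that is, $M\in\Ycal$. As $T_2$
generates $\Ycal$, we get $M=0$.

(2) The objects $C_1$ and $C_2$ are extensions of compact objects, hence compact.
The proof of (1) applies to $C_1$, with $T_2^m$ in place of $T_2^{(I)}$. The second
triangle gives $C_2\perp T_2$. It also gives $C_2\perp T_1$, because
$\Hom(\beta,T_1[1])$ is surjective. Thus $T_1\oplus C_2\perp T_i$ for $i=1,2$, and
hence $T_1\oplus C_2\perp C_2$. So $T_1\oplus C_2$ is exceptional. An object
receiving no nonzero map from shifts of $T_1\oplus C_2$ receives none from shifts
of $T_2$, and is zero as in (1).
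\end{proof}

\begin{thebibliography}{BBD}

\bibitem[AJS]{AJS} L. Alonso Tarr\'{\i}o, A. Jerem\'{\i}as L\'opez, M. J. Souto
Salorio, \emph{Localization in categories of complexes and unbounded resolutions},
Canad. J. Math. 52 (2000).

\bibitem[AA]{AA} L. Angeleri H\"ugel, M. Archetti, \emph{Tilting modules and
universal localization}, arXiv:0908.1985.

\bibitem[AC]{AC} L. Angeleri H\"ugel, F. U. Coelho, \emph{Infinitely generated
tilting modules of finite projective dimension}, Forum Math. 13 (2001).

\bibitem[AKL]{AKL} L. Angeleri H\"ugel, S. Koenig, Q. Liu, \emph{Recollements and
tilting objects}, arXiv:0908.1988.

\bibitem[BET]{BET} S. Bazzoni, P. C. Eklof, J. Trlifaj, \emph{Tilting cotorsion
pairs}, Bull. London Math. Soc. 37 (2005).

\bibitem[BH]{BH} S. Bazzoni, D. Herbera, \emph{One dimensional tilting modules are
of finite type}, Algebr. Represent. Theory 11 (2008).

\bibitem[BBD]{BBD} A. A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux
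pervers}, Ast\'erisque 100 (1982).

\bibitem[BR]{BR} A. Beligiannis, I. Reiten, \emph{Homological and homotopical
aspects of torsion theories}, Mem. Amer. Math. Soc. 188 (2007).

\bibitem[Bo]{Bo} K. Bongartz, \emph{Tilted algebras}, in: Lecture Notes in Math.
903, Springer, 1981.

\bibitem[CX]{CX} H. Chen, C. Xi, \emph{Good tilting modules and recollements of
derived module categories}, arXiv:1012.2176.

\bibitem[CT]{CT} R. Colpi, J. Trlifaj, \emph{Tilting modules and tilting torsion
theories}, J. Algebra 178 (1995).

\bibitem[D]{D} W. G. Dwyer, \emph{Noncommutative localization in homotopy theory},
in: Noncommutative localization in algebra and topology, London Math. Soc. Lecture
Note Ser. 330, Cambridge University Press, 2006.

\bibitem[ET]{ET} P. C. Eklof, J. Trlifaj, \emph{How to make Ext vanish}, Bull.
London Math. Soc. 33 (2001).

\bibitem[EH]{EH} P. Erd\H{o}s, A. Hajnal, \emph{On chromatic number of graphs and
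set-systems}, Acta Math. Acad. Sci. Hungar. 17 (1966).

\bibitem[GP]{GP} P. Gabriel, J. A. de la Pe\~na, \emph{Quotients of
representation-finite algebras}, Comm. Algebra 15 (1987).

\bibitem[Ka]{Ka} I. Kaplansky, \emph{Projective modules}, Ann. of Math. 68 (1958).

\bibitem[Ke]{Ke} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm.
Sup. 27 (1994).

\bibitem[MS]{MS} F. Marks, J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Universal
localisations via silting}, arXiv:1605.04222.

\bibitem[NR]{NR} A. Neeman, A. Ranicki, \emph{Noncommutative localisation in
algebraic $K$-theory I}, Geom. Topol. 8 (2004).

\bibitem[P]{P} \emph{Ext-orthogonality and Gorenstein modules}, preprint,
arXiv:2612.42569.

\bibitem[S]{S} A. H. Schofield, \emph{Representations of rings over skew fields},
London Math. Soc. Lecture Note Ser. 92, Cambridge University Press, 1985.

\end{thebibliography}

\end{document}
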